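\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathbb G}
\newcommand{\ub}{\overline b}
\newcommand{\hub}{\widehat{\overline b}}
\newcommand{\hP}{\widehat P}
\newcommand{\tP}{\widetilde P}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Linear Regressions with Regressors\\ Spread over Several Datasets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
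We consider a linear regression whose variables are spread over any number of unlinked datasets. D'Haultf{\oe}uille, Gaillac and Maurel (2024) obtain sharp bounds on the coefficients, and an asymptotically normal estimator, when one dataset contains all the regressors. We remove this restriction. Whatever the number of variables, the bounds are determined by optimal transport problems in the plane. With more than four moments and no smoothness condition, the whole identified set can therefore be estimated at the rate $\sqrt{p/n}$ of least squares on linked data. This rate is minimax for every split of the variables. We derive the limit law of the estimated bounds when dual solutions are unique, and for two datasets with arbitrary bounded variables. In the original design, this gives asymptotic normality without any density or hazard rate condition. We also construct uniformly valid confidence regions.
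\end{abstract}

\section{Introduction}

The variables needed for a regression are often scattered across sources that share no individual identifier. One survey may report wages and schooling, a second test scores, and a third family wealth. The data then determine only a set of regression coefficients. Applied researchers need to know how fast this set can be learned, and how to make inference on its bounds.

D'Haultf{\oe}uille, Gaillac and Maurel (2024), henceforth DGM, address these questions when one dataset contains the outcome and another contains all the regressors. We call this the \emph{baseline design}. Their Theorems 1 and 2 express the sharp bounds through quantile functions. Their Theorem 3 shows that the plug-in estimator of a bound is asymptotically normal, for a fixed number of regressors. When neither side has finite support, it requires moments of order above four, continuity conditions, and a density whose hazard rates are bounded from below.

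That analysis rests on sorting, and does not apply once the regressors are split, as in the example above. The Gram matrix is then itself partially identified, and the identified set need not be convex. One can first bound the matrix of unobserved cross moments, but this involves transport problems whose dimension grows with the number of variables. Plug-in estimates of such problems converge slowly.

We show that regression coefficients escape this difficulty. A linear combination of the normal equations is the expectation of a product of two linear indices. Each dataset therefore matters only through two scalars, and the relevant transport problems are planar. We draw three consequences, all under moments of order $q>4$ and the condition that no joint law compatible with the data makes the regressors collinear.

First, the entire identified set can be estimated in Hausdorff distance at the rate
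\[
\max_k\sqrt{(p_k+L)/n_k}.
\]
Here dataset $k$ has $n_k$ observations on $p_k$ variables, and $L$ is the number of values taken by the variables common to all datasets. The bound is nonasymptotic and has no logarithmic factor. Without common variables, it is minimax for every split. For the plug-in estimator, four moments would not be enough.

Second, we obtain the limit law of the plug-in bounds. It holds when the dual transport problem has a unique solution, for instance under convex supports. For two datasets with bounded variables, it holds with no further condition. In the baseline design, we recover the normal limit of DGM under their Assumption 3(iii) with its density and hazard rate requirements deleted.

Third, we give a confidence region that is valid uniformly over distributions, requires no uniqueness, and allows $p_k$ and $L$ to grow.

\paragraph{Related literature.} The baseline design goes back to Pacini (2019). Designs with split regressors appear in Hwang (2022), Kitagawa and Sawada (2023) and Moon (2024). Fan, Park, Pass and Shi (2025) characterize identified sets of general two-sample moment models by transport inequalities, in the spirit of Beresteanu, Molchanov and Molinari (2011). Our inequalities are an instance of theirs, with more marginals, and we claim no novelty for them. They treat linear projections through the cross-moment matrix and do not study estimation. Franguridi and Liu (2025) estimate such models on compact supports. Their bound on the sampling error is $n^{-1/D}$ with $D\ge3$ continuous variables per dataset, and their limit theory concerns an entropically regularized problem.

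Rates for a single empirical transport cost are studied by Manole and Niles-Weed (2024) and, by a decomposition into bounded pieces, by Staudt and Hundrieser (2025). We need uniformity over projections, as in Niles-Weed and Rigollet (2022). The closest result is that of Bartl and Mendelson (2022), who bound the squared Wasserstein distance between a law and its empirical version over all one-dimensional projections. We borrow their use of the covariance error to control extreme observations. Our bound covers planar projections and costs between several different laws. Limit laws based on duality are due to Hundrieser, Klatt, Munk and Staudt (2024) for bounded costs, and to Hundrieser, Mordant, Weitkamp and Munk (2023) for estimated costs. On the line, Rodr\'iguez-V\'itores, del Barrio and Loubes (2025) allow unbounded supports under density conditions. Evaluating estimated dual solutions on a held-out sample is the idea of Ji, Lei and Spector (2023); see also Li (2026).

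\paragraph{Outline.} Section \ref{sec:setup} describes the set-up and Section \ref{sec:id} the identified set. Section \ref{sec:inf} states the main results. Section \ref{sec:concl} lists what remains open. All proofs are in the appendix.

\section{Set-up and motivation}\label{sec:setup}

\subsection{Set-up}

Let $Y\in\R$, let $X\in\R^p$ include a constant, and put $Z=(Y,X')'$. There are $K\ge2$ datasets, all of which record a vector $W$, possibly constant. Each coordinate of $Z$ is assigned to one dataset that records it. Coordinates that are functions of $W$, such as the constant, may be assigned to any dataset. Let $p_k$ be the number of coordinates assigned to dataset $k$, and let $Z_k$ be $Z$ with all other coordinates set to zero. Thus $Z=\sum_kZ_k$, and dataset $k$ identifies the law $P_k$ of $(Z_k,W)$.

Let $\Pi$ be the set of \emph{couplings}, that is, laws of $(Z_1,\dots,Z_K,W)$ with these marginals. Write $\Sigma_\pi=E_\pi[XX']$, and $|\cdot|$ for the Euclidean norm.

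\begin{hyp}\label{h:id}
$E|Z|^2<\infty$, and there is $\kappa>0$ with $\Sigma_\pi\succeq\kappa I$ for all $\pi\in\Pi$.
\end{hyp}

By compactness, such a $\kappa$ exists as soon as every $\Sigma_\pi$ is nonsingular. In the baseline design, $\Sigma_\pi$ does not depend on $\pi$, and this is the usual rank condition. The identified set and the sharp upper bound in a direction $d\in\R^p$ are
\[
\B=\{b_\pi:\pi\in\Pi\},\qquad b_\pi=\Sigma_\pi^{-1}E_\pi[XY],\qquad \ub_d=\sup_{b\in\B}d'b .
\]

\subsection{Motivation}

\paragraph{Controls on both sides.} The outcome dataset usually has regressors of its own, and a second dataset supplies omitted ones. This is the design of Hwang (2022).

\paragraph{Two short regressions.} Both datasets may record $Y$, each with different regressors, as in Kitagawa and Sawada (2023). Then $Y$ is a component of $W$.

\paragraph{More than two sources.} Each group of regressors may come from its own source, as in Moon (2024).

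\section{Identification}\label{sec:id}

For $u,v\in\R^{p+1}$ and $a,b\in\R^p$, let $u_a=(0,a')'$, $v_b=(1,-b')'$ and
\[
T(u,v)=\max_{\pi\in\Pi}E_\pi[(u'Z)(v'Z)],\qquad H(a,b)=T(u_a,v_b).
\]
Let also $S_k=(u'Z_k,v'Z_k)'\in\R^2$, and let $Q(s)$ be the product of the two coordinates of $s\in\R^2$.

\begin{thm}\label{t:id}
Under Assumption \ref{h:id}, $\B$ is compact and equals $\{b:H(a,b)\ge0\text{ for all }a\}$. Moreover,
\begin{align}
\kappa\dist(b,\B)&\le-\min_{|a|\le1}H(a,b)\quad\text{for all }b,\label{e:err}\\
\ub_d&=\max_b\ \min_{|a|\le|d|/\kappa}\{d'b+H(a,b)\}.\label{e:saddle}
\end{align}
Finally, $T(u,v)$ is the maximum of $E\,Q(\sum_kS_k)$ over all laws of $(S_1,\dots,S_K,W)$ with the given marginals for the pairs $(S_k,W)$.
\end{thm}

In the baseline design, $H(a,b)=\max_\pi E_\pi[a'XY]-a'\Sigma b$, and $\ub_d=\max_\pi E_\pi[d'\Sigma^{-1}XY]$ is the quantile formula of DGM.

To see what changes otherwise, let $Y$ and $X_1$ be independent standard normals recorded together, and let $X_2=\pm1$ be a fair sign recorded separately. Then $(c,c_Y)=E_\pi[X_2(X_1,Y)]$ ranges over the disc of radius $m=E|Y|\approx0.8$. The two slopes are $(-c,1)\,c_Y/(1-c^2)$. The second has maximum $1/(2\sqrt{1-m^2})$, reached exactly when $c=\pm\sqrt{2m^2-1}$ and $c_Y=\sqrt{1-m^2}$. So $\B$ is not convex. If $X_2$ is standard normal instead, the disc has radius one, Assumption \ref{h:id} fails and the slopes are unbounded.

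\section{Estimation and inference}\label{sec:inf}

\subsection{The estimators}

\begin{hyp}\label{h:samp}
(i) We observe $K$ independent i.i.d.\ samples, of size $n_k$ from $P_k$. (ii) $W$ takes $L$ values, with probabilities $\mu_w>0$. (iii) For some $q>4$, $E|u'Z_k|^q\le M^q$ for all $k$ and all $|u|\le1$.
\end{hyp}

Let $\hP_k$ be the empirical law of sample $k$, $\widehat\mu_{kw}$ the frequency of the cell $\{W=w\}$ in it, and $\widehat\mu_w$ the frequency in the pooled samples. Let $\tP_k$ be $\hP_k$ reweighted by $\widehat\mu_w/\widehat\mu_{kw}$, so that all $\tP_k$ give the same law to $W$. Any convention may be used when a cell is empty.

Define $\widehat T$ and $\widehat H$ by replacing $P_k$ with $\tP_k$. Let $\widehat\B$ be the set of $b$ that solve the normal equations under some coupling of the $\tP_k$, and let $\hub_d=\sup_{b\in\widehat\B}d'b$. In the baseline design with $L=1$, this is the estimator of DGM. Our results involve
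\[
N=\Big(\sum_kn_k^{-1}\Big)^{-1},\qquad
\epsilon=\max_k\sqrt{\frac{p_k+L}{n_k}},\qquad
\rho=\max_k\big\|(\hP_k-P_k)Z_kZ_k'\big\|_{\rm op}.
\]

We also use a truncated version. Let $\tau_r$ be the projection of $\R^2$ onto $[-r,r]^2$, and let $R=2^J$ be the largest power of two with $R^q\le\epsilon^{-2}$. Define $T^R$ and $\widehat T^R$ like $T$ and $\widehat T$, with $\tau_RS_k$ in place of $S_k$, and put
\[
\check\B(t)=\Big\{b:\min_{|a|\le1}\widehat T^R(u_a,v_b/|v_b|)\ge-t\Big\}.
\]

\subsection{Rate of convergence}

Let $d_H$ denote the Hausdorff distance.

\begin{thm}\label{t:rate}
Let Assumptions \ref{h:id}--\ref{h:samp} hold and $\alpha\in(0,1)$. There are $C_1$ and $C$, depending only on $(\alpha,K,q,M,\kappa)$, such that if $\epsilon\le1/C$ and $N\min_w\mu_w\ge C\log(2L)$, then with probability at least $1-\alpha$:
\begin{enumerate}
\item[(i)] $d_H(\widehat\B,\B)\le C(\epsilon+\rho)$ whenever $\rho\le1/C$;
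\item[(ii)] $\B\subseteq\check\B(C_1\epsilon)$ and $d_H(\check\B(C_1\epsilon),\B)\le C\epsilon$.
\end{enumerate}
Conversely, for each $K$ and $q$ there are $M,\kappa,c>0$ with the following property.
\begin{enumerate}
\item[(iii)] Let $L=1$, assign $Y$ and the constant to dataset 1, and take any sizes with $1\le p_k\le n_k$ and $p_1\ge2$. For every estimator $\widetilde\B$, some distribution satisfying Assumptions \ref{h:id}--\ref{h:samp} has $P(d_H(\widetilde\B,\B)\ge c\epsilon)\ge1/4$.
\end{enumerate}
\end{thm}

\paragraph{Remarks on the result.} The term $\rho$ is the error of ordinary sample second moments. It is $O_P(N^{-1/2})$ for fixed distributions, and $O_P(\epsilon)$ for uniformly sub-Gaussian vectors of growing dimension. In these cases the plug-in estimator attains the rate $\epsilon$, simultaneously for all unit directions $d$. Part (ii) removes $\rho$, at the price of a threshold that depends on the constants. The variables may be discrete, continuous, mixed or singular. The next result shows that the plug-in estimator needs $q>4$, even in the baseline design.

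\begin{prop}\label{p:four}
Let $X=(X_o,1)'$, $d=(1,0)'$ and $n_1=n_2=n$. There is a law with a finite fourth moment such that, if $Y$ and $X_o$ both have this law and are recorded separately, $\sqrt n(\ub_d-\hub_d)\to\infty$ in probability.
\end{prop}

\paragraph{Sketch of the proof.} By duality, $\widehat T^R-T^R$ lies between the values of an empirical process at the population and at the sample dual solutions. These solutions are convex up to a quadratic term, but have no useful common envelope. We cut them into layers according to the size of the \emph{whole matched tuple}. The layer of size $2^j$ has height $4^j$ and lives on a set of probability about $2^{-qj}$. Its contribution is about $4^j2^{-qj/2}$, which is summable for $q>4$. In the plane, each layer is approximated to relative accuracy $2^{-i}$ with $O(2^i)$ affine pieces. The resulting errors are of order $2^{-i}2^{i/2}$, which is summable too.

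\subsection{Asymptotic distribution}

For $\theta=(a,b)$ and $z=(y,x')'$, let $c_\theta(z)=a'x\,(y-x'b)$. Define the compact set
\[
\Theta_d=\{(\Sigma_\pi^{-1}d,\ b_\pi):\pi\in\Pi,\ d'b_\pi=\ub_d\}.
\]
A \emph{potential} at $\theta$ is a tuple $f=(f_1,\dots,f_K)$ of $P_k$-integrable functions with values in $(-\infty,\infty]$ such that
\[
\sum_kf_k(z_k,w)\ge c_\theta\Big(\sum_kz_k\Big)\ \text{ everywhere},\qquad\sum_kP_kf_k=H(\theta).
\]
We identify potentials whose components differ almost surely by functions of $W$, and write $\Phi(\theta)$ for the set of potentials. Given numbers $\lambda_0,\dots,\lambda_K\ge0$, let $\G$ be the centered Gaussian process with
\[
\Cov(\G f,\G g)=\sum_{k=1}^K\lambda_kE\Cov(f_k,g_k|W)+\lambda_0\Cov\Big(\sum_kE[f_k|W],\sum_kE[g_k|W]\Big).
\]

\begin{thm}\label{t:clt}
Let the $P_k$ be fixed and let Assumptions \ref{h:id}--\ref{h:samp} hold. Let $N\to\infty$, $N/n_k\to\lambda_k$ and $N/\sum_kn_k\to\lambda_0$. Suppose that either
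\begin{enumerate}
\item[(a)] $\Phi(\theta)$ has at most one element for each $\theta\in\Theta_d$; or
\item[(b)] $K=2$ and $Z$ is bounded.
\end{enumerate}
Then the sets $\Phi(\theta)$, $\theta\in\Theta_d$, are nonempty and consist of square-integrable tuples, and
\[
\sqrt N\big(\hub_d-\ub_d\big)\stackrel{d}{\longrightarrow}\max_{\theta\in\Theta_d}\ \min_{f\in\Phi(\theta)}\G f .
\]
In particular, the limit is centered normal if (a) holds and $\Theta_d$ is a single point.
\end{thm}

The maximum reflects multiple extremal couplings, as in the example of Section \ref{sec:id}. The minimum reflects multiple dual solutions, as can occur with discrete variables. The following conditions rule them out.

\begin{prop}\label{p:prim}
Let Assumptions \ref{h:id}--\ref{h:samp} hold.
\begin{enumerate}
\item[(i)] Condition (a) holds if, in each cell, the conditional support of $Z_k$ is convex for all $k$ but at most one.
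\item[(ii)] Let $L=1$, and let the variables of each dataset, other than the constant, have a Lebesgue density with convex support. Then the limit is normal whenever $d'b$ has a unique maximizer on $\B$, and hence for almost every $d$.
\item[(iii)] In the baseline design with $L=1$, let the support of $Y$ be an interval and let $d'\Sigma^{-1}X$ have no atom. Then the limit is the normal law of Theorem 3 in DGM.
\end{enumerate}
\end{prop}

The hypotheses of (iii) are those of Assumption 3(iii) in DGM, without the density and the hazard rate bound. Their Assumptions 3(i) and 3(ii), where one side has finite support, use fewer moments and are not superseded.

\paragraph{Sketch of the proof.} We first show that $\sqrt N(\widehat H-H)$ behaves near $\Theta_d$ like the minimum of the empirical process over $\Phi(\theta)$. This requires every potential to persist when $\theta$ is perturbed. Under (b), persistence follows from a Sard property that again uses dimension two. We then pass from $\widehat H$ to $\hub_d$. The problem is not convex, and we handle this by a minimax argument on neighborhoods of radius of order $N^{-1/4}$. No second-order condition is needed.

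\subsection{Confidence regions}

Split each sample into two halves, and let $n_k$ now denote the size of each half. Fix $b$ and put $v=v_b/|v_b|$. On the first halves, compute a minimizer $a$ of $\widehat T^R(u_a,v)$ over $|a|\le1$, and a dual solution $\widehat f$ at $(u_a,v)$, normalized as in Appendix \ref{a:rate}. Set
\[
F_k=\widehat f_k+\ell_R(S_k),\qquad \ell_R(s)=2K^2|s|_\infty^2\ind{|s|_\infty>R}.
\]
Let $\overline F_k$ and $\widehat\sigma_k^2$ be the mean and variance of $F_k$ on the second half of sample $k$. With $z_{1-\alpha}$ the standard normal quantile and $\alpha\le1/2$, define
\[
\mathrm{CR}=\Big\{b:\ \sum_k\overline F_k\ge-z_{1-\alpha}\Big(\sum_k\widehat\sigma_k^2/n_k\Big)^{1/2}-\frac1{\sqrt N\log N}\Big\}.
\]

\begin{thm}\label{t:cr}
Consider any sequence of distributions satisfying Assumptions \ref{h:id}--\ref{h:samp} with fixed $(K,q,M,\kappa)$, such that $\epsilon\to0$ and $N\min_w\mu_w/\log(2L)\to\infty$. Then
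\[
\liminf\ \inf_{b\in\B}P(b\in\mathrm{CR})\ge1-\alpha .
\]
If also $\rho$, computed on the second halves, tends to zero in probability, then $\sup_{b\in\mathrm{CR}}\dist(b,\B)=O_P(\epsilon+\rho)$.
\end{thm}

Projecting $\mathrm{CR}$ on $d$ gives a confidence set for $d'b$.

\section{Conclusion}\label{sec:concl}

Spreading the variables of a regression over unlinked datasets destroys point identification, but does not slow estimation down. Several questions remain. We prove no limit law when both (a) and (b) fail, or when $p$ grows, although Theorems \ref{t:rate} and \ref{t:cr} cover these cases. Our statistical results take the common variables to be discrete and shared by all datasets, and we do not claim that the dependence on $L$ is optimal. Finally, each value of $\widehat H$ is a linear program, but the maximization over $b$ is not convex and we give no efficient algorithm for it.

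\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bartl, D. and S. Mendelson (2022). Structure preservation via the Wasserstein distance. arXiv:2209.07058.
\item Beresteanu, A., I. Molchanov and F. Molinari (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica} 79.
\item D'Haultf{\oe}uille, X., C. Gaillac and A. Maurel (2024). Linear regressions with combined data. arXiv:2412.04816, revised version.
\item Dudley, R. M. (1974). Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10.
\item Fan, Y., H. Park, B. Pass and X. Shi (2025). Partial identification in moment models with incomplete data: a conditional optimal transport approach. arXiv:2503.16098.
\item Franguridi, G. and L. Liu (2025). Inference in partially identified moment models via regularized optimal transport. arXiv:2512.18084.
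\item Goldberg, P. and M. Jerrum (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18.
\item Hundrieser, S., M. Klatt, A. Munk and T. Staudt (2024). A unifying approach to distributional limits for empirical optimal transport. \emph{Bernoulli} 30.
\item Hundrieser, S., G. Mordant, C. Weitkamp and A. Munk (2023). Empirical optimal transport under estimated costs. arXiv:2301.01287.
\item Hwang, Y. (2022). Bounding omitted variable bias using auxiliary data. Working paper.
\item Ji, W., L. Lei and A. Spector (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
\item Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67.
\item Kitagawa, T. and M. Sawada (2023). Linear regressions, shorts to long. Working paper.
\item Li, L. (2026). Econometric inference with machine-learned proxies: partial identification via data combination. arXiv:2604.10770.
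\item Li, Y., P. M. Long and A. Srinivasan (2001). Improved bounds on the sample complexity of learning. \emph{J. Comput. System Sci.} 62.
\item Manole, T. and J. Niles-Weed (2024). Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34.
\item Moon, S. (2024). Partial identification of individual-level parameters using aggregate data in a nonparametric model. Working paper.
\item Niles-Weed, J. and P. Rigollet (2022). Estimation of Wasserstein distances in the spiked transport model. \emph{Bernoulli} 28.
\item Pacini, D. (2019). Two-sample least squares projection. \emph{Econometric Reviews} 38.
\item Pavlica, D. and L. Zaj\'i\v cek (2006). Morse--Sard theorem for d.c.\ functions and mappings on $\R^2$. \emph{Indiana Univ. Math. J.} 55.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\item Rodr\'iguez-V\'itores, D., E. del Barrio and J.-M. Loubes (2025). An improved central limit theorem for the empirical sliced Wasserstein distance. arXiv:2503.18831.
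\item Staudt, T. and S. Hundrieser (2025). Convergence of empirical optimal transport in unbounded settings. \emph{Bernoulli} 31.
\item Tameling, C., M. Sommerfeld and A. Munk (2019). Empirical optimal transport on countable metric spaces. \emph{Ann. Appl. Probab.} 29.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item van der Vaart, A. and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{list}}

\appendix

\section{Proof of the identification result}

The set $\Pi$ is convex and weakly compact, and $|Z|^2$ is uniformly integrable over it. Hence $\{E_\pi[ZZ']:\pi\in\Pi\}$ is convex and compact, and $\B$ is compact. Since $E_\pi[X(Y-X'b)]=\Sigma_\pi(b_\pi-b)$, the minimax theorem gives
\[
-\min_{|a|\le1}H(a,b)=\min_{\pi\in\Pi}|\Sigma_\pi(b_\pi-b)| .
\]
This proves the description of $\B$ and \eqref{e:err}. By \eqref{e:err}, the inner minimum in \eqref{e:saddle} is at most $d'b-|d|\dist(b,\B)\le\ub_d$. It equals $d'b$ on $\B$, which gives \eqref{e:saddle}.

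Finally, $(u'Z)(v'Z)=Q(\sum_kS_k)$. Any law of $(S_1,\dots,S_K,W)$ with the right marginals comes from an element of $\Pi$: draw each $Z_k$ from its conditional law given $(S_k,W)$. \hfill$\square$

\section{Proofs of the statistical results}

Constants $C$ may change from line to line. Unless the distributions are fixed, they do not depend on $p_k$, $n_k$ or $L$. Probabilities are outer probabilities where needed.

\subsection{Theorem \ref{t:rate}}\label{a:rate}

\subsubsection*{1. Decomposition of dual solutions}

Fix $u,v$, and let $(P_k^\circ)_k$ be either $(P_k)_k$ or $(\tP_k)_k$. By duality (Kellerer, 1984), the value of the truncated problem in a cell is the minimum of $\sum_kE[f_k(\tau_RS_k)|W=w]$ over functions on $[-R,R]^2$ with $\sum_kf_k(s_k)\ge Q(\sum_ks_k)$, and the minimum is attained. Replace $f_1,\dots,f_K$ in turn by the smallest function that satisfies the constraint. The $f_k$ are then Lipschitz, and the compact set
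\[
\Gamma=\Big\{s=(s_1,\dots,s_K):\sum_kf_k(s_k)=Q\Big(\sum_ks_k\Big)\Big\}
\]
projects onto $[-R,R]^2$ in each coordinate. Under an optimal coupling, $(\tau_RS_k)_k\in\Gamma$ almost surely.

Let $s^0$ minimize $\|s\|=\max_k|s_k|_\infty$ on $\Gamma$. Add constants summing to zero so that $f_k(s_k^0)=Q(\sum_ls_l^0)/K$. A solution obtained in this way in every cell is called \emph{normalized}. We view $f_k$ as a function of $(Z_k,W)$.

Let $\mathcal G_i$ be the class of functions
\[
(z,w)\mapsto\lambda Q(t)+\max_{m\le9K^22^i}\,(\beta^0_{mw}+\beta_{mw}'t),\qquad t=\tau_1(u'z,v'z),
\]
with arbitrary $\lambda,u,v,\beta^0_{mw},\beta_{mw}$. Put $\sigma_i(x)=\sgn(x)(|x|-2^{-i})_+$. Let $\D_i$ consist of the $[-1,1]$-valued functions of the form
\[
\frac{2^i}{7K^2}\big[\sigma_i(g_1-g_2)-\sigma_{i-1}(g_3-g_4)\big],\qquad g_1,\dots,g_4\in\mathcal G_i .
\]

\begin{lem}\label{l:dec}
Each component of a normalized solution can be written as
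\begin{equation}\label{e:dec}
f_k=7K^2\sum_{j=0}^J\sum_{i\ge0}4^j2^{-i}D_{ji},\qquad D_{ji}\in\D_i,
\end{equation}
where $P_k^\circ(D_{ji}\ne0)\le\sum_lP_l^\circ(|S_l|_\infty>2^{j-1})$ for $j\ge1$.
\end{lem}

\noindent\emph{Proof.} Work in one cell. For $s\in\Gamma$, the constraint gives
\[
f_k(t)\ge\varphi_s(t):=f_k(s_k)+Q\Big(t+\sum_{l\ne k}s_l\Big)-Q\Big(\sum_ls_l\Big),
\]
with equality at $t=s_k$. The inequalities $f_k(s_k^0)\ge\varphi_s(s_k^0)$ and $f_k(s_k)\ge\varphi_{s^0}(s_k)$, together with $\|s^0\|\le\|s\|$, yield $|f_k(s_k)|\le3K^2\|s\|^2$.

For $r=2^j$ and $t\in[-r,r]^2$, let $f^j(t)=\max\{\varphi_s(t):s\in\Gamma,\|s\|\le r\}$, with $f^j=Q$ if there is no such $s$. Then $|f^j|\le5K^2r^2$ and $f^J=f_k$. Also $f^j(s_k)=f_k(s_k)$ whenever $s\in\Gamma$ and $\|s\|\le r$. With $f^{-1}=0$, define
\[
h_j=4^{-j}\big[f^j(\tau_{2^j}S_k)-f^{j-1}(\tau_{2^{j-1}}S_k)\big].
\]
We have $f_k=\sum_{j\le J}4^jh_j$ and $|h_j|\le7K^2$. For $j\ge1$, under an optimal coupling, $h_j=0$ almost surely on the event $\{\max_l|S_l|_\infty\le2^{j-1}\}$.

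The function $\phi=f^j-Q$ is a maximum of affine functions. We approximate it as in Dudley (1974). Let $y(t)$ be the slope of a piece active at $t$, so that $t+y(t)\in[-Kr,Kr]^2$. Partition this square into at most $9K^22^i$ squares of side at most $r2^{-i/2}$. In each of them, select one point of the form $t_m+y(t_m)$, if there is one. If $t+y(t)$ lies in the same square, then
\begin{align*}
0\le\phi(t)-\phi(t_m)-y(t_m)'(t-t_m)&\le(y(t)-y(t_m))'(t-t_m)\\
&\le\tfrac14|t+y(t)-t_m-y(t_m)|^2\le\tfrac12r^22^{-i}.
\end{align*}
Doing this at levels $j$ and $j-1$ in all cells gives a difference $h_{ji}$ of two members of $\mathcal G_i$ with $|h_{ji}-h_j|\le2^{-i}$. Hence $|\sigma_i(h_{ji})|\le|h_j|$ and $|\sigma_i(h_{ji})-h_j|\le2^{1-i}$. Take $h_{j,-1}=0$ and
\[
D_{ji}=\frac{2^i}{7K^2}\big[\sigma_i(h_{ji})-\sigma_{i-1}(h_{j,i-1})\big].
\]
These functions are bounded by one, vanish where $h_j$ does, and satisfy \eqref{e:dec}. \hfill$\square$

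\subsubsection*{2. An empirical process bound}

Fix $\gamma>0$ such that $\gamma^*:=\gamma+(4+\gamma)/q<1$. Let $I$ be the largest integer with $2^I\le\epsilon^{-2}$, and set
\[
\nu_{ji}=2^{(1-\gamma)i-(4+\gamma)j},\qquad\vartheta_{ji}=\epsilon^22^i(i+1)(j+1).
\]
For $j\le J$ and $i\le I$, we have $\epsilon^2\le\min(2^{-qj},2^{-i})$. Hence $\epsilon^22^i\le\epsilon^{2(1-\gamma^*)}\nu_{ji}$, and $\vartheta_{ji}\le C\nu_{ji}$. For $j\le J$ and $i>I$, we have $\nu_{ji}\ge\epsilon^{-2(1-\gamma^*)}\ge1$.

We use two published results. Recall that the pseudo-dimension of a class of functions is the VC dimension of its subgraphs.

\smallskip
\noindent(F1) Suppose that a class of sets has $m$ real parameters, and that membership of each point is determined by the signs of at most $s$ polynomials of degree at most three in the parameters. Then its VC dimension is at most $Cm\log(2s)$. This follows from Warren's bound on sign patterns; see Goldberg and Jerrum (1995).

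\smallskip
\noindent(F2) Consider a class of $[0,1]$-valued functions with pseudo-dimension at most $V\ge1$, and an i.i.d.\ sample of size $n$. Let $\beta,\nu,\delta\in(0,1]$ and $\vartheta=[V\log(e/\nu)+\log(1/\delta)]/n$. If $\beta^2\nu\ge c_0\vartheta$, with $c_0$ universal, then with probability at least $1-\delta$, all $g$ in the class satisfy $|(\hP-P)g|\le\beta(\nu+Pg+\hP g)$ (Li, Long and Srinivasan, 2001).

\smallskip
Apply (F2) with $\bar\nu=\max(\nu,4c_0\vartheta)$ in place of $\nu$, and $\beta^2=c_0\vartheta/\bar\nu\le1/4$. It shows that $\min(Pg,\hP g)\le\nu$ implies $|(\hP-P)g|\le6\beta\bar\nu\le C(\sqrt{\nu\vartheta}+\vartheta)$. The last bound is trivial if $\bar\nu>1$.

On dataset $k$, the class $\D_i$ has $C(p_k+L2^i)$ parameters. Whether $D(z,w)>x$ is determined by at most $C16^i$ polynomials of degree at most three, which specify the clipped coordinates, the active pieces, the regimes of $\sigma_i$ and $\sigma_{i-1}$, and the final comparison. By (F1), $\D_i$ has pseudo-dimension at most $C(p_k+L)2^i(i+1)$. The same bound holds for the positive parts of its members, for their negative parts, and for the indicators $\ind{|u'z|>t}$. Let $\mathcal H_i$ be the union of these three classes.

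Take $\nu=\min(1,B\nu_{ji})$ and $\delta$ proportional to $\alpha2^{-i-j}$. For any $B\ge1$, a union bound shows that with probability at least $1-\alpha$, for all $k$, $j\le J$, $i\le I$ and $g\in\mathcal H_i$,
\begin{equation}\label{e:rel}
\min(P_kg,\hP_kg)\le B\nu_{ji}\ \Longrightarrow\ |(\hP_k-P_k)g|\le C\sqrt{\nu_{ji}\vartheta_{ji}}\le C\nu_{ji}.
\end{equation}
Here $C$ depends on $B$ and $\alpha$. We use \eqref{e:rel} for a bounded number of successive values of $B$, dividing $\alpha$ accordingly.

Let $\F_k^J(A)$ be the set of functions \eqref{e:dec} with $P_k|D_{ji}|\le A\nu_{ji}$ for all $j,i$, and let $\F_k(A)=\bigcup_J\F_k^J(A)$. These classes are not random.

\begin{lem}\label{l:ep}
Fix $A\ge1$ and let $r=2+\gamma/4$.
\begin{enumerate}
\item[(i)] $P_k|f|^r\le C$ for all $f\in\F_k(A)$.
\item[(ii)] With probability at least $1-\alpha$, all $f\in\F_k^J(A)$ satisfy $|(\hP_k-P_k)f|\le C\epsilon$ and $\hP_kf^2\le C$.
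\item[(iii)] Let the distributions be fixed and $N\to\infty$. Then $\F_k(A)$ is totally bounded in $L^2(P_k)$. For the standard deviation seminorm, the $P_k$-Brownian bridge has uniformly continuous paths on $\F_k(A)$, and $\sqrt N(\hP_k-P_k)$ is asymptotically equicontinuous on $\F_k^J(A)$.
\end{enumerate}
\end{lem}

\noindent\emph{Proof.} (i) The $L^r$ norm is at most $C\sum_{j,i}4^j2^{-i}\nu_{ji}^{1/r}$, which is finite since $2r<4+\gamma$.

(ii) The terms with $i>I$ sum to at most $CR^2\epsilon^2\le C\epsilon^{2-4/q}$ in sup norm, and $2-4/q>1$. By \eqref{e:rel}, each other term contributes to $|(\hP_k-P_k)f|$ at most
\begin{equation}\label{e:term}
C4^j2^{-i}\sqrt{\nu_{ji}\vartheta_{ji}}=C\epsilon\,2^{-\gamma(i+j)/2}\sqrt{(i+1)(j+1)} .
\end{equation}
These bounds sum to $C\epsilon$. Also $\hP_k|D_{ji}|\le C\nu_{ji}$, so the argument for (i) applies to $\hP_k$.

(iii) Let $f^{(m)}$ retain the terms with $i\le m$ and $j\le m^2$. The term $(j,i)$ has $L^2$ norm at most $C2^{-\gamma j/2-(1+\gamma)i/2}$, so $\|f-f^{(m)}\|_2\le C2^{-(1+\gamma)m/2}$. The $L^2$ entropy of $\D_i$ at radius $\delta\le1$ is at most $C2^i(i+1)\log(2/\delta)$ (van der Vaart and Wellner, 1996, Theorem 2.6.7). Thus the entropy of $\F_k(A)$ at radius $C2^{-(1+\gamma)m/2}$ is at most $2^m$ times a polynomial in $m$. The entropy integral converges, which gives total boundedness and, by Dudley's theorem, uniformly continuous paths.

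For fixed $m$, the functions $f^{(m)}$ belong to a finite sum of bounded VC-subgraph classes. They therefore form a Donsker class, contained in $\F_k(A)$. Its limiting modulus of continuity is bounded by that of the Brownian bridge on $\F_k(A)$, whatever $m$. Since $\sqrt N\epsilon$ is bounded, \eqref{e:term} shows that $\sup_{f\in\F_k^J(A)}\sqrt N|(\hP_k-P_k)(f-f^{(m)})|$ tends to zero in probability as $N\to\infty$ and then $m\to\infty$. Equicontinuity follows. \hfill$\square$

\subsubsection*{3. Uniform convergence of the transport values}

\begin{lem}\label{l:unif}
Under the conditions of Theorem \ref{t:rate}, there are $A$ and $C$ such that, with probability at least $1-\alpha$, the following holds for all $|u|,|v|\le1$. The normalized population and sample solutions have $f_k\in\F_k^J(A)$ and $|(\tP_k-P_k)f_k|\le C\epsilon$. Moreover,
\[
|\widehat T^R-T|\le C\epsilon,\qquad\hP_k\ell_R(S_k)\le C(\epsilon+\rho),\qquad|\widehat T-T|\le C(\epsilon+\rho).
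\]
\end{lem}

\noindent\emph{Proof.} By the Chernoff and Markov inequalities, we may assume that $\widehat\mu_{kw}/\mu_w\in[1/2,2]$ and $\sum_w(\widehat\mu_{kw}-\mu_w)^2/\mu_w\le C\epsilon^2$ for all $k,w$. The weights $\omega_k=d\tP_k/d\hP_k$ then lie in $[1/4,4]$, and $\hP_k(\omega_k-1)^2\le C\epsilon^2$.

Assumption \ref{h:samp} gives $P_l(|S_l|_\infty>2^{j-1})\le C2^{-qj}\le C\nu_{j0}$. By \eqref{e:rel}, the bound $C\nu_{j0}$ also holds under $\hP_l$, and so under $\tP_l$. Note that $\nu_{j0}\le\nu_{ji}$ and $\nu_{0i}\ge1$. Lemma \ref{l:dec} therefore gives $P_k|D_{ji}|\le C\nu_{ji}$ for population solutions, and $\hP_k|D_{ji}|\le C\nu_{ji}$ for sample solutions. In the latter case $P_k|D_{ji}|\le A\nu_{ji}$ follows from \eqref{e:rel} if $i\le I$, and is trivial if $i>I$. So both kinds of solutions lie in $\F_k^J(A)$. Lemma \ref{l:ep} and the Cauchy--Schwarz inequality give
\[
|(\tP_k-P_k)f_k|\le|(\hP_k-P_k)f_k|+|\hP_k[(\omega_k-1)f_k]|\le C\epsilon .
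\]
A population solution $f$ and a sample solution $\widehat f$ are each feasible for the other problem. Hence
\begin{equation}\label{e:sand}
\sum_k(\tP_k-P_k)\widehat f_k\le\widehat T^R-T^R\le\sum_k(\tP_k-P_k)f_k ,
\end{equation}
and $|\widehat T^R-T^R|\le C\epsilon$. Next,
\begin{equation}\label{e:trunc}
\Big|Q\Big(\sum_ks_k\Big)-Q\Big(\sum_k\tau_Rs_k\Big)\Big|\le\sum_k\ell_R(s_k),
\end{equation}
and $P_k\ell_R(S_k)\le CR^{2-q}\le C\epsilon^{2-4/q}$. This bounds $|T^R-T|$.

It remains to bound $\hP_k\ell_R(S_k)$. Let $x$ be a coordinate of $S_k$. We have $x^2\ind{|x|>R}\le\frac43(x^2-R^2/4)_+$ and $(x^2-R^2/4)_+=x^2-\int_0^{R/2}2t\,\ind{|x|>t}\,dt$. Therefore
\[
\hP_k(x^2-R^2/4)_+\le P_k(x^2-R^2/4)_++\rho+\int_0^{R/2}2t\,\big|(\hP_k-P_k)(|x|>t)\big|\,dt .
\]
The first term is at most $CR^{2-q}$. By \eqref{e:rel} on dyadic intervals, the integral is at most $C\sum_{j\le J}4^j\sqrt{\nu_{j0}\vartheta_{j0}}\le C\epsilon$. The bound on $|\widehat T-T|$ now follows from \eqref{e:trunc} and $\omega_k\le4$. \hfill$\square$

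\subsubsection*{4. Parts (i) and (ii)}

Work on the event of Lemma \ref{l:unif}, and let $\Delta=\sup_{|u|,|v|\le1}|\widehat T-T|$. In (i) we may assume $\Delta\le\kappa/2$. For unit $a$, every sample coupling has $a'\Sigma_\pi a\ge-\widehat T(u_a,-u_a)\ge\kappa/2$. Since $b_\pi'\Sigma_\pi b_\pi\le E_\pi Y^2\le M^2+\Delta$, both $\B$ and $\widehat\B$ lie in a ball of radius $C$. For $b\in\widehat\B$, we have $\widehat H(\cdot,b)\ge0$, so \eqref{e:err} gives $\dist(b,\B)\le\Delta|v_b|/\kappa$. Exchanging the two problems proves (i).

Take $C_1$ with $|\widehat T^R-T|\le C_1\epsilon$. Then $\B\subseteq\check\B(C_1\epsilon)$. For $b\in\check\B(C_1\epsilon)$, \eqref{e:err} gives
\[
\kappa\dist(b,\B)\le2C_1\epsilon|v_b|\le2C_1\epsilon\,(C+\dist(b,\B)),
\]
which proves (ii) for small $\epsilon$.

\subsubsection*{5. Part (iii)}

Let $\delta=(4K)^{-4}$. Let the nonconstant regressors of dataset $k$ be $\Xi_k=\xi_kG_k$. Here $G_k$ is a standard normal vector and, independently, $\xi_k$ equals $\delta^{-k/2}$ with probability $\delta^k$ and zero otherwise. Let $Y$ be standard normal and independent of $\Xi_1$. Each $\Xi_k$ is centered with identity covariance. For $k<l$ and unit vectors $e,\tilde e$, H\"older's inequality gives, under any coupling,
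\[
|E[e'\Xi_k\,\tilde e'\Xi_l]|\le\|e'\Xi_k\|_4\,\|\tilde e'\Xi_l\|_{4/3}\le2\delta^{(l-k)/4}\le1/(2K).
\]
So Assumption \ref{h:id} holds with $\kappa=1/2$. We perturb one dataset $k$, using a number $s\in(0,1]$ and a unit vector $e$. Both perturbations below preserve Assumption \ref{h:id}, and satisfy Assumption \ref{h:samp} with $M$ depending only on $K$ and $q$.

If $k=1$, add $s\,e'(1,\Xi_1')'$ to $Y$, where $e\in\R^{p_1-1}$. This translates $\B$ by $se$ in the corresponding coordinates.

If $k\ge2$, multiply $\Xi_k$ by $B_e=I+see'$. Before the perturbation, the bound $\ub_d$ has the same value $r_k$ for all unit directions $d$ in block $k$, by rotation invariance. Couple $Y$ comonotonically with $d'\Xi_k$, and take the other blocks mutually independent and independent of $(Y,\Xi_k)$. Then $\Sigma_\pi=I$, so $r_k\ge E[Yd'\Xi_k]$, a positive number that depends only on $k$ and $K$. After the perturbation, the bound in direction $d$ is $r_k|B_e^{-1}d|$, and
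\[
|B_e^{-1}d|^2=1-(e'd)^2\big(1-(1+s)^{-2}\big).
\]

In both cases, the identified sets for $e$ and $\tilde e$ are at Hausdorff distance at least $cs$ when $|e'\tilde e|\le1/2$. Each is also at distance at least $cs$ from the unperturbed set. The Kullback--Leibler divergence from the unperturbed law is at most $s^2$ per observation, by the Gaussian formula applied given $\Xi_1$ or $\xi_k$. Take $s=c'\sqrt{p_k/n_k}$ with $c'$ small. For large $p_k$ there are $\exp(c''p_k)$ unit vectors with pairwise inner products at most $1/2$ in absolute value, and Fano's method applies. For bounded $p_k$, the two-point method applies (Tsybakov, 2009, Theorems 2.5 and 2.2). Choosing $k$ to maximize $p_k/n_k$ proves (iii). \hfill$\square$

\subsection{Proposition \ref{p:four}}

The example violates a summability condition of the type used by Tameling, Sommerfeld and Munk (2019). Put mass $15\cdot16^{-j}$ at $x_j=2^j/\sqrt j$, for $j\ge1$. The fourth moment is $15\sum_jj^{-2}$, and $\ub_d=1$. Let $F_n,G_n$ be the two empirical distribution functions, and $D_n=\int_0^1(F_n^{-1}-G_n^{-1})^2$. Expanding the square gives
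\[
\hub_d=1+O_P(n^{-1/2})-\frac{D_n}{2\widehat{\Var}(X_o)} .
\]
The square of a sum of gaps is at least the sum of their squares, so
\[
D_n\ge\sum_{j\le m}(x_{j+1}-x_j)^2\,|F_n(x_j)-G_n(x_j)| .
\]
For fixed $m$, $\sqrt n$ times the right-hand side converges in law to $\sum_{j\le m}c_j|\xi_j|$, with $c_j\ge c/j$ and each $\xi_j$ standard normal. If this sum is at most $\delta\sum_{j\le m}c_j$, the indices with $|\xi_j|\le2\delta$ carry at least half of the weight. By Markov's inequality, this has probability at most $2P(|\xi_1|\le2\delta)$. Since $\sum_jc_j=\infty$, the result follows. \hfill$\square$

\subsection{Theorem \ref{t:clt}}

\subsubsection*{1. Convergence of the sets of dual solutions}

Assume first that $L=1$. Restrict $\theta=(a,b)$ to a bounded neighborhood of $\Theta_d$. After rescaling $Z$, the lemmas above apply with $(u,v)=(u_a,v_b)$. Let $\Phi_R(\theta)$ and $\widehat\Phi_R(\theta)$ be the sets of normalized population and sample solutions. Distances between tuples refer to the seminorm $(\sum_k\Var f_k)^{1/2}$.

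Let $\theta_N\to\theta\in\Theta_d$ and $R\to\infty$. Suppose that $f^N\in\prod_k\F_k(A)$ is feasible for the truncated problem at $\theta_N$, and that $\sum_kP_kf_k^N\to H(\theta)$. By Lemma \ref{l:ep}(iii), a subsequence converges in $L^2$ and almost surely. Set the limit equal to $+\infty$ where convergence fails. It is feasible and optimal at $\theta$, so it belongs to $\Phi(\theta)$.

This applies to any $f^N\in\Phi_R(\theta_N)$. In particular $\Phi(\theta)$ is not empty. Conversely, every element of $\Phi(\theta)$ is a limit of elements of $\Phi_R(\theta_N)$. This is immediate under (a), and is Lemma \ref{l:lsc} under (b). Hence $\Phi(\theta)$ is a compact subset of the $L^2$ closure of $\prod_k\F_k(A)$, up to constants, and $\Phi_R(\theta_N)\to\Phi(\theta)$ in Hausdorff distance.

Since the sequences were arbitrary and $\Theta_d$ is compact, $\Phi$ is continuous on $\Theta_d$. Moreover, for any $\eta_N\to0$, the following holds uniformly over $\theta\in\Theta_d$ and $|\tilde\theta-\theta|\le\eta_N$. The Hausdorff distance between $\Phi_R(\tilde\theta)$ and $\Phi(\theta)$ tends to zero. On the event of Lemma \ref{l:unif}, the distance from any element of $\widehat\Phi_R(\tilde\theta)$ to $\Phi(\theta)$ also tends to zero. Indeed, such elements lie in $\prod_k\F_k(A)$, are feasible, and satisfy $\sum_kP_k\widehat f_k=H(\tilde\theta)+O(\epsilon)$.

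\subsubsection*{2. The process $\widehat H-H$}

Let $\G_Nf=\sqrt N\sum_k(\hP_k-P_k)f_k$ and $\mathbb Z_N=\sqrt N(\widehat H-H)$. As $p$ is fixed, $P_k\sup_\theta\ell_R(S_k)=O(R^{2-q})=o(N^{-1/2})$. So \eqref{e:sand} and \eqref{e:trunc} give, uniformly in $\tilde\theta$,
\[
\sup_{f\in\widehat\Phi_R(\tilde\theta)}\G_Nf-o_P(1)\le\mathbb Z_N(\tilde\theta)\le\inf_{f\in\Phi_R(\tilde\theta)}\G_Nf+o_P(1).
\]
The event of Lemma \ref{l:unif} has probability arbitrarily close to one. Step 1 and Lemma \ref{l:ep}(iii) thus show that $\mathbb Z_N(\tilde\theta)=\inf_{f\in\Phi_R(\theta)}\G_Nf+o_P(1)$, uniformly over the same pairs $(\theta,\tilde\theta)$. It follows that, for any $\eta_N\to0$,
\begin{gather}
\sup_{\theta\in\Theta_d,\ |\tilde\theta-\theta|\le\eta_N}|\mathbb Z_N(\tilde\theta)-\mathbb Z_N(\theta)|=o_P(1),\label{e:equi}\\
\max_{\theta\in\Theta_d}\mathbb Z_N(\theta)\stackrel{d}{\longrightarrow}\max_{\theta\in\Theta_d}\min_{f\in\Phi(\theta)}\G f .\label{e:lim}
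\end{gather}
To obtain \eqref{e:lim}, replace $\Theta_d$ and the corresponding sets $\Phi(\theta)$ by finite nets. Approximate each net point by a deterministic sequence in $\Phi_R(\theta)$. Chebyshev's inequality and the central limit theorem give convergence on the nets. By Lemma \ref{l:ep}(iii), the errors on both sides vanish with the mesh.

Now let $L>1$, and let $H_w,\widehat H_w$ be the values in cell $w$. Then
\[
\widehat H-H=\sum_w\widehat\mu_w(\widehat H_w-H_w)+\sum_w(\widehat\mu_w-\mu_w)H_w .
\]
Given the observed values of $W$, the cells provide independent i.i.d.\ samples of sizes $n_k\widehat\mu_{kw}$. The argument above used only the compactness of $\Theta_d$ and (a) or (b). Also, $\Phi(\theta)$ is the product of the nonempty sets of potentials of the cells. So the argument applies jointly to the cells, and the first sum produces the first part of the covariance of $\G$. The second sum depends only on the values of $W$. Since $H_w(\theta)=\sum_kE[f_k|W=w]$ for $f\in\Phi(\theta)$, it produces the second part, independently. Each $H_w$ is continuous, so \eqref{e:equi} and \eqref{e:lim} hold again.

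\subsubsection*{3. Conclusion}

With probability tending to one, the eigenvalues of $\Sigma_\pi$ lie in a fixed interval $[\kappa/2,\Lambda]$ for all population and sample couplings. Fix $\delta>0$ and let $\eta=\delta N^{-1/4}$. By \eqref{e:equi} and Lemma \ref{l:pert}, with probability tending to one,
\[
\sqrt N(\hub_d-\ub_d)\ge\max_{\theta\in\Theta_d}\mathbb Z_N(\theta)-C\delta^2 .
\]

Let $\widehat\theta$ belong to the sample analogue of $\Theta_d$. Almost surely, $\tP_k\to P_k$ weakly and with second moments. Limit points of the moment matrices of sample couplings therefore come from $\Pi$. As $\hub_d\to\ub_d$ in probability by Theorem \ref{t:rate}, a subsequence argument gives $\dist(\widehat\theta,\Theta_d)\to0$ in probability. Apply Lemma \ref{l:pert} at $\widehat\theta$, with the two problems exchanged. With probability tending to one,
\[
\sqrt N(\hub_d-\ub_d)\le\mathbb Z_N(\widehat\theta)+C\delta^2\le\max_{\theta\in\Theta_d}\mathbb Z_N(\theta)+C\delta^2+o_P(1).
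\]
Since $\delta$ is arbitrary, \eqref{e:lim} concludes. \hfill$\square$

\subsection{Proposition \ref{p:prim}}

(i) Work in one cell and write $c=c_\theta$. Fix a coupling that attains $H(\theta)$. For a potential $f$, let
\[
\phi_k(z)=\sup_{(z_l)_{l\ne k}}\Big\{c\Big(z+\sum_{l\ne k}z_l\Big)-c(z)-\sum_{l\ne k}f_l(z_l)\Big\}.
\]
As $c$ is a quadratic form, $\phi_k$ is a supremum of affine functions. Also $\phi_k\le f_k-c$. Since $\sum_lf_l(Z_l)=c(Z)$ almost surely, we have $\phi_k(Z_k)=f_k(Z_k)-c(Z_k)$, and $\nabla c(Z-Z_k)$ is a subgradient of $\phi_k$ at $Z_k$.

Suppose that $Z_k$ has convex support, and restrict attention to its affine hull. The functions $\phi_k$ of two potentials are finite, and share a subgradient, at each point of a dense subset of the support. They are thus finite and locally Lipschitz on its relative interior. Subdifferentials are continuous at points of differentiability, so the two gradients agree almost everywhere there. The difference is then constant on the relative interior. It is constant on the whole support by continuity along segments (Rockafellar, 1970, Theorem 7.5). The remaining component, if any, is determined by $\sum_lf_l(Z_l)=c(Z)$.

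\smallskip
(ii) The convex function $d\mapsto\ub_d$ is differentiable almost everywhere, and the maximizer is unique where it is. By (i), it remains to show that two maximizing couplings $\pi_1,\pi_2$ with the same $b$ have the same $a_i=\Sigma_{\pi_i}^{-1}d$.

Put $\zeta=a_1'X$ and $\xi=Y-X'b$. We have $H(a_1,b)=0$ by Lemma \ref{l:pert}, so both couplings attain $H(a_1,b)$. Let $u_k,v_k$ be the subvectors of $u_{a_1},v_b$ for the nonconstant variables of dataset $k$. The function $\phi_k$ of (i) is almost surely differentiable at $Z_k$ in these variables. Hence there is a function $g_k$ such that, under every coupling attaining $H(a_1,b)$,
\begin{equation}\label{e:foc}
u_k\xi+v_k\zeta=g_k(Z_k)\quad\text{almost surely.}
\end{equation}

If $v_k\ne0$, multiply \eqref{e:foc} by a regressor $X_j$ of dataset $k$ and take expectations. As $E_{\pi_i}[\xi X_j]=0$, we get $E_{\pi_2}[\zeta X_j]=E_{\pi_1}[\zeta X_j]=d_j$. The same identity holds for the constant regressor. So $\Sigma_{\pi_2}(a_1-a_2)$ vanishes in all these coordinates.

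If $v_k=0$, dataset $k$ does not contain $Y$. Modify $\pi_1$ by making $Z_k$ independent of the other datasets. This preserves $\xi$ and the normal equations, so the new coupling attains $H(a_1,b)$. The $Y$-coordinate of \eqref{e:foc}, for the dataset that contains $Y$, shows that $\zeta$ is a function of that dataset. The part of $\zeta$ coming from dataset $k$ is then both a function of the other datasets and independent of them. It is constant, so $u_k=0$. Thus $a_1$ vanishes on block $k$, and by symmetry so does $a_2$.

Together, the two cases give $(a_1-a_2)'\Sigma_{\pi_2}(a_1-a_2)=0$, so $a_1=a_2$.

\smallskip
(iii) Condition (a) holds by (i). In the notation of DGM, $d'\Sigma^{-1}X=\eta_d/\sigma^2$ with $\sigma^2=E\eta_d^2$, and $F,G$ are the distribution functions of $Y,\eta_d$. A maximizing coupling makes $Y$ and $\eta_d$ comonotone. As $G$ is continuous, $Y=h(\eta_d)$ with $h=F^{-1}\circ G$, and $\Theta_d$ is a single point $(a,b)$. By Young's inequality, its potential is, up to constants,
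\[
\sigma^2f_1=\int^YG^{-1}\circ F,\qquad\sigma^2f_2=\int^{\eta_d}h-\eta_dX'b .
\]
Here $X'b=\ub_d\,\eta_d+E[h(\eta_d)T_{-1}']E[T_{-1}T_{-1}']^{-1}T_{-1}$, where $T_{-1}$ is their vector of partialled-out regressors. After centering, $\sigma^2f_1$ is their $\psi_4$ and $\sigma^2f_2$ is their $\psi_1+\psi_2+\psi_3$. The variances therefore agree. \hfill$\square$

\subsection{Theorem \ref{t:cr}}

Condition on the first halves, and assume the event of Lemma \ref{l:unif}, whose probability can be taken arbitrarily close to one. Let $b\in\B$. By feasibility and \eqref{e:trunc}, $\sum_kP_kF_k\ge T(u_a,v)\ge0$. By Lemma \ref{l:ep}(i) and $2r<q$, we have $P_k|F_k|^r\le C$.

Let $U=\sqrt N\sum_k(\overline F_k-P_kF_k)$, with variance $\sigma^2$, and let $\widehat\sigma^2=N\sum_k\widehat\sigma_k^2/n_k$. If $b\notin\mathrm{CR}$, then $U<-z_{1-\alpha}\widehat\sigma-1/\log N$. When $\sigma\le(\log N)^{-2}$, this has probability at most $(\log N)^{-2}$ by Chebyshev's inequality. Otherwise, the Lyapunov ratio of $U$ is at most $CN^{1-r/2}(\log N)^{2r}\to0$. Also $E|\widehat\sigma^2-\sigma^2|\le CN^{2/r-1}=o(\sigma^2)$ by the von Bahr--Esseen inequality. The probability is then at most $\alpha+o(1)$. These bounds are uniform in $b$, which proves coverage.

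For the second claim, apply Lemmas \ref{l:ep}(ii) and \ref{l:unif} to the second halves as well. With probability close to one, simultaneously for all $b$,
\begin{align*}
\sum_k\overline F_k&\le\min_{|a|\le1}\widehat T^R(u_a,v)+C(\epsilon+\rho)\le-\frac{\kappa\dist(b,\B)}{|v_b|}+C(\epsilon+\rho),\\
\frac{\widehat\sigma_k}{\sqrt{n_k}}&\le\Big(\frac{\hP_k\widehat f_k^{\,2}}{n_k}\Big)^{1/2}+\hP_k\ell_R(S_k)\le C(\epsilon+\rho).
\end{align*}
In the second line, $\hP_k$ refers to the second half, and we bounded a Euclidean norm by a sum of absolute values. Hence $b\in\mathrm{CR}$ implies $\dist(b,\B)\le C(\epsilon+\rho)(C+\dist(b,\B))$, and the claim follows. \hfill$\square$

\subsection{Additional lemmas}

\begin{lem}\label{l:pert}
Consider two collections of marginals, the second marked by a star. Suppose that all their couplings satisfy $(\kappa/2)I\preceq\Sigma_\pi\preceq\Lambda I$. Let $(a,b)\in\Theta_d$ and $\Delta=H^*-H$. Then $H(a,b)=0$. If $\eta>0$ and $|\Delta(a+g,b-h)-\Delta(a,b)|\le\eta^2$ for all $|g|,|h|\le\eta$, then
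\[
\ub_d^{\,*}\ge\ub_d+\Delta(a,b)-C\eta^2,
\]
where $C$ depends only on $\kappa$ and $\Lambda$.
\end{lem}

\begin{lem}\label{l:lsc}
Let $K=2$, $L=1$ and $Z$ be bounded. If $\theta_n\to\theta$ and $R_n\to\infty$, every $f\in\Phi(\theta)$ is an $L^2$ limit, up to constants, of elements of $\Phi_{R_n}(\theta_n)$.
\end{lem}

\subsubsection{Proof of Lemma \ref{l:pert}}

For any coupling $\pi$, let $m=E_\pi[X(Y-X'b)]$ and $r=\Sigma_\pi a-d$. Direct computation gives
\begin{align}
d'b_\pi&=d'b+a'm-r'\Sigma_\pi^{-1}m,\label{e:i1}\\
E_\pi c_{(a+g,b-h)}&=(a+g)'m+h'r+h'd+g'\Sigma_\pi h .\label{e:i2}
\end{align}
The coupling $\pi_0$ that defines $(a,b)$ has $m=r=0$. Apply \eqref{e:i1} to $(1-t)\pi_0+t\pi$ and let $t\downarrow0$. This shows that $a'm\le0$ for all $\pi\in\Pi$, so $H(a,b)=0$.

By \eqref{e:i2} at $\pi_0$, $H(a+g,b-h)\ge h'd-\Lambda\eta^2$. Write $\Delta_0=\Delta(a,b)=H^*(a,b)$ and $C_0=1+2\Lambda$. The hypothesis and \eqref{e:i2} give, for all $|g|,|h|\le\eta$,
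\[
\max_{\pi\in\Pi^*}\{(a+g)'m+h'r\}\ge\Delta_0-C_0\eta^2 .
\]
The pairs $(m,r)$ form a compact convex set. By the minimax theorem, some $\pi\in\Pi^*$ satisfies
\[
a'm-\eta|m|-\eta|r|\ge\Delta_0-C_0\eta^2 .
\]
Since $a'm\le\Delta_0$, this yields $|m|+|r|\le C_0\eta$. It also yields $a'm\ge\Delta_0-C_0\eta^2$. Substituting in \eqref{e:i1} concludes. \hfill$\square$

\subsubsection{Proof of Lemma \ref{l:lsc}}

For large $R$, truncation has no effect on the supports. Given any potential, define $\bar f_1(s)$ on $[-R,R]^2$ as the supremum of $Q(s+S_2(z_2))-f_2(z_2)$ over the support of $Z_2$, and let $\bar f_2(t)=\max_s\{Q(s+t)-\bar f_1(s)\}$. This pair is feasible and lies below $f$, so it equals $f$ almost surely. Hence $\Phi_R=\Phi$ up to constants for all large $R$, and we may use a single value of $R$. All potentials then have uniformly Lipschitz versions on the supports.

It suffices to argue along subsequences. By the Arzel\`a--Ascoli theorem, choose $g^n\in\Phi(\theta_n)$ converging uniformly to some $g\in\Phi(\theta)$. Put $e_1=f_1-g_1$ and $e_2=g_2-f_2$. Let $\sigma_f(z_1,z_2)=f_1(z_1)+f_2(z_2)-c_\theta(z_1+z_2)\ge0$, and define $\sigma_g$ likewise. Then
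\begin{equation}\label{e:slack}
\sigma_f(z_1,z_2)-\sigma_g(z_1,z_2)=e_1(z_1)-e_2(z_2).
\end{equation}
Both slacks vanish on the compact support $\Gamma$ of an optimal coupling, which projects onto the supports of $Z_1$ and $Z_2$. So $e_1=e_2=:e$ on $\Gamma$. In particular, $e_1(Z_1)$ and $e_2(Z_2)$ have the same law and the same compact range $\mathcal E$.

\paragraph{1. The set $\mathcal E$ has Lebesgue measure zero.} This is a variant of the Sard theorem of Pavlica and Zaj\'i\v cek (2006) for differences of convex functions; we give a direct proof. Let $\check S_2$ be $S_2$ with its coordinates exchanged, and $x=S_1+\check S_2\in\R^2$. For two points $(z_1,z_2)$ and $(\tilde z_1,\tilde z_2)$ of $\Gamma$, either slack satisfies
\[
\sigma(z_1,\tilde z_2)+\sigma(\tilde z_1,z_2)=\big(S_1(z_1)-S_1(\tilde z_1)\big)'\big(\check S_2(z_2)-\check S_2(\tilde z_2)\big)\le\tfrac14|x-\tilde x|^2 .
\]
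By \eqref{e:slack}, $e$ is thus a function of $x$ on a compact set $\mathcal X\subset\R^2$, with $|e(x)-e(\tilde x)|\le\frac14|x-\tilde x|^2$.

Fix an integer $m\ge2$. Call a square \emph{full} if each of its $m^2$ equal subsquares meets $\mathcal X$. In a full square of side $r$, any two points of $\mathcal X$ are joined within $\mathcal X$ by at most $2m$ steps of length at most $3r/m$. So $e$ oscillates by at most $5r^2/m$ there.

Start from a square of side $r_0$ containing $\mathcal X$. Stop at full squares. Subdivide the others, discard the subsquares that miss $\mathcal X$, and repeat. The stopped squares have disjoint interiors, so their images have total measure at most $5r_0^2/m$. After $t$ rounds, the remaining squares have total area at most $(1-m^{-2})^tr_0^2$, and the oscillation of $e$ on each is at most its area. Letting $t\to\infty$ and then $m\to\infty$ proves the claim.

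\paragraph{2. Construction.} Fix $\delta\in(0,1)$. Cover $\mathcal E$ by finitely many disjoint closed intervals of total length at most $\delta$, at mutual distances at least $\eta>0$. Let $\chi$ be continuous, with slope zero on these intervals and slope $1-\delta$ elsewhere. Consider
\[
f^n=\big(g_1^n+\chi(e_1),\ g_2^n-\chi(e_2)\big).
\]
It has the same dual value as $g^n$, because $e_1(Z_1)$ and $e_2(Z_2)$ have the same law. It satisfies the constraint at $\theta_n$ wherever $\chi(e_1)\ge\chi(e_2)$. Elsewhere $e_2-e_1\ge\eta$, and $\sigma_g\ge e_2-e_1$ by \eqref{e:slack}. The slack of $f^n$ is then at least
\[
\sigma_g-o(1)-(1-\delta)(e_2-e_1)\ge\delta\eta-o(1),
\]
uniformly on the supports. So $f^n\in\Phi(\theta_n)$ for large $n$. Finally, $t-\chi(t)$ varies by at most $\delta(1+\operatorname{diam}\mathcal E)$ on $\mathcal E$. Up to constants, $f^n$ is therefore within $C\delta+o(1)$ of $f$. As $\delta$ is arbitrary, the lemma follows. \hfill$\square$

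\end{document}
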